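# Relaxation of perimeter functionals with arbitrary measure data, and density thresholds for lower semicontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that $P(A)+\mu_+(A^1)-\mu_-(A^+)$ is lower semicontinuous when $\mu_\pm$ satisfy a small-volume isoperimetric condition. We drop this hypothesis and compute the lower semicontinuous envelope, for anisotropic perimeters on arbitrary open sets. This yields a necessary and sufficient condition for semicontinuity in the form of an inequality between measures. We then show that all finite measures $\mu_\pm\le\mathcal H^{n-1}$ are admissible, in every dimension and without rectifiability. The bound $2\mathcal H^{n-1}$, known for rectifiable measures, suffices in general in the plane, but in no dimension $n\ge3$. We also prove the converse of Schmidt's divergence criterion for finite measures.

## 1. Introduction

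Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is open, $\mathcal H=\mathcal H^{n-1}$, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$. Measures are nonnegative Borel measures unless stated otherwise. For measurable $A\subset\Omega$, let $A^\theta$ be the set of points of $\Omega$ where $A$ has density $\theta$, and let $A^+=\Omega\setminus A^0$. We say that $A_k\to A$ *globally* if $|A_k\triangle A|\to0$, and *locally* if this holds in each compact subset of $\Omega$.

Let $\varphi:\Omega\times\mathbb R^n\to[0,\infty)$ be continuous, and convex and positively $1$-homogeneous in its second variable. Assume $\alpha|\xi|\le\varphi(x,\xi)\le\beta|\xi|$ with $\alpha>0$. If $A$ has locally finite perimeter in $\Omega$ and inner normal $\mathbf n_A$, put
$$P_\varphi(A,B)=\int_{B\cap\partial^*A}\varphi(x,\mathbf n_A)\,d\mathcal H,\qquad P_\varphi(A)=P_\varphi(A,\Omega).$$
Otherwise put $P_\varphi(A)=\infty$. We omit the index when $\varphi=|\xi|$. With $\check\varphi(x,\xi)=\varphi(x,-\xi)$ we have $P_\varphi(\Omega\setminus A)=P_{\check\varphi}(A)$. For Radon measures $\mu_\pm$ on $\Omega$ we study
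$$F(A)=P_\varphi(A)+\mu_+(A^1)-\mu_-(A^+).$$

### Known results

A measure $\mu$ satisfies the *small-volume isoperimetric condition* if
$$\forall\varepsilon>0\ \exists\delta>0:\qquad \mu(A^+)\le P_\varphi(A)+\varepsilon\quad\text{whenever }|A|<\delta.\tag{IC}$$
For $\varphi=|\xi|$ and $\Omega=\mathbb R^n$, the main theorem of Schmidt [S, Theorems 1.2 and 4.1] says that if both $\mu_\pm$ satisfy (IC), then $F$ is lower semicontinuous under global convergence of sets of finite volume and perimeter. Local convergence is allowed under an additional condition at infinity. He gives two sufficient conditions for (IC) [S, Theorems 1.4 and 1.5]:

- $\mu=H\mathcal L^n+\operatorname{div}X$ with $H\in L^1$ and $|X|\le1$. The converse is not established there; see [S, Theorem 7.6].
- $\mu\le2\mathcal H\llcorner S$ with $S$ countably rectifiable and $\mathcal H(S)<\infty$.

Ficola and Schmidt [FS1, Section 6] extend the semicontinuity theorem to anisotropic perimeters and to joint isoperimetric conditions on the pair $\mu_\pm$. Non-parametric functionals are treated in [FS1, FS2, LC]. The semicontinuity theorems in these papers, and the resulting identifications of relaxed functionals, assume isoperimetric conditions. Earlier, Carriero, Leaci and Pascali [CLP] studied semicontinuity and relaxation on Sobolev spaces with measure terms of one sign.

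We use the measure introduced by De Giorgi for thin obstacles [DCP], in an anisotropic form:
$$\sigma_\varphi^\lambda(S)=\inf\{P_\varphi(U)+\lambda|U|:\ S\subset U\subset\Omega,\ U\text{ open}\},\qquad \sigma_\varphi=\sup_{\lambda>0}\sigma^\lambda_\varphi .$$
The isotropic measure $\sigma$ appears in relaxed obstacle problems [DCP, CDLP]. It is comparable to $\mathcal H$ with dimensional constants, and equals $2\mathcal H$ on rectifiable sets. Hutchinson [H] showed that $\sigma\ne2\mathcal H$ in general. See [KKST] for metric spaces. (For [DCP, H, CLP] I rely on later accounts.)

### New results

Call a Borel set *rectifiable* if it is covered by countably many $C^1$ graphs and an $\mathcal H$-null set. Every Radon measure splits uniquely as $\mu=\mu^r+\mu^u$, where $\mu^r$ is concentrated on a rectifiable set and $\mu^u$ vanishes on all rectifiable sets. The largest measure below two measures $\mu,\tau$ is
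$$(\mu\wedge\tau)(B)=\inf\{\mu(B\setminus S)+\tau(S):S\subset B\text{ Borel}\}.\tag{1.1}$$
Put $\sigma_-=\sigma_\varphi$, $\sigma_+=\sigma_{\check\varphi}$, and
$$G_\mu(A)=P_\varphi(A)+\mu_+(A^1)+\mu_-(A^0).$$
This functional is always defined. If $\mu_-$ is finite, then $F=G_\mu-\mu_-(\Omega)$.

**Theorem 1 (relaxation).** *Let $\mu_\pm$ be arbitrary Radon measures on $\Omega$. For both local and global convergence, the lower semicontinuous envelope of $G_\mu$ is $G_\nu$, where*
$$\nu_+=\mu_+\wedge(\sigma_++\mu_-^u),\qquad \nu_-=\mu_-\wedge(\sigma_-+\mu_+^u).$$
*If $\mu_-$ is finite, the envelope of $F$ is $G_\nu-\mu_-(\Omega)$, and $F$ is lower semicontinuous if and only if*
$$\mu_+\le\sigma_++\mu_-^u\quad\text{and}\quad\mu_-\le\sigma_-+\mu_+^u.\tag{1.2}$$

For example, let $\varphi=|\xi|$ and $\mu_\pm=\theta_\pm\mathcal H\llcorner S$ with $\mathcal H(S)<\infty$. If $S$ is rectifiable, relaxation replaces $\theta_\pm$ by $\min\{\theta_\pm,2\}$. If $S$ is purely unrectifiable and $\sigma\llcorner S=s\mathcal H\llcorner S$, it replaces $\theta_\pm$ by $\min\{\theta_\pm,s+\theta_\mp\}$. Thus the two measures cancel only on their unrectifiable parts.

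**Theorem 2 (infinite measures).** *Let $\Omega=\mathbb R^n$, let $\mu_\pm$ be arbitrary Radon measures, and let*
$$\mathcal D=\{A:|A|+P(A)+(\mu_++\mu_-)(A^+)<\infty\}.$$
*Then $F$ is lower semicontinuous on $\mathcal D$ under global convergence if and only if (1.2) holds and*
$$\forall\varepsilon>0\ \exists R,\delta>0:\quad F(A)\ge-\varepsilon\ \text{ for all }A\in\mathcal D\text{ with }A\cap B_R=\emptyset,\ |A|<\delta.\tag{1.3}$$
*The same holds for local convergence, with the restriction $|A|<\delta$ deleted.*

These theorems contain [S, Theorem 4.1] for $n\ge2$; see the end of Section 4. The next result makes (1.2) checkable without rectifiability.

**Theorem 3 (density thresholds).** *Let $\varphi=|\xi|$ and $\Omega=\mathbb R^n$. Let $c_n$ be the largest constant with $\sigma\ge c_n\mathcal H$. Then*
$$2=c_2>c_3\ge c_4\ge\dots\ge1 .$$
*For every $c>c_n$ there is a compact self-similar set $K$ with $\sigma(K)<c\,\mathcal H(K)<\infty$.*

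Together with Theorem 1, this has three consequences in the isotropic case.

- In every dimension, $F$ is lower semicontinuous for all finite $\mu_\pm\le\mathcal H^{n-1}$.
- In the plane, it is so for all finite $\mu_\pm\le2\mathcal H^1$, and the constant $2$ is optimal.
- For every $n\ge3$ there is a compact $K$ with $\mathcal H(K)<\infty$ for which $P(A)-2\mathcal H(A^+\cap K)$ is not lower semicontinuous.

So rectifiability can be dropped from [S, Theorem 1.5] for $n=2$, but for no $n\ge3$. I do not determine the exact value of $c_n$ for $n\ge3$.

**Theorem 4 (divergence form).** *For a finite measure $\mu$ on $\Omega$, the following are equivalent:*

1. *$\mu$ satisfies (IC).*
2. *$\mu\le\sigma_\varphi$.*
3. *$\mu=H\mathcal L^n-\operatorname{div}X$, where $H\in L^1(\Omega)$, $X\in L^\infty(\Omega;\mathbb R^n)$, and $X(x)\cdot\xi\le\varphi(x,\xi)$ for a.e. $x$ and all $\xi$.*

## 2. Preliminaries

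We use the following standard facts [AFP, M].

**(P1)** On each open set, $\int\varphi(x,Du)$ is lower semicontinuous under $L^1_{\rm loc}$ convergence. On $\Omega$ it is continuous along convergent sequences with $|Du_j|(\Omega)\to|Du|(\Omega)<\infty$. These are Reshetnyak's theorems. The coarea formula reads $\int_\Omega\varphi(x,Du)=\int_{\mathbb R} P_\varphi(\{u>t\})\,dt$.

**(P2)** If $A$ has locally finite perimeter, then $\partial^*A$, $A^{1/2}$ and $\Omega\setminus(A^0\cup A^1)$ are rectifiable and agree up to $\mathcal H$-null sets. At points of $\partial^*A$, the set $A$ blows up to a half-space.

**(P3)** [M, Theorem 16.3] For $A,B$ of locally finite perimeter, let $J^\pm=\{x\in\partial^*A\cap\partial^*B:\mathbf n_A=\pm\mathbf n_B\}$. For Borel sets $S$,
$$P_\varphi(A\cup B,S)=P_\varphi(A,S\cap(B^0\cup J^+))+P_\varphi(B,S\cap A^0),$$
$$P_\varphi(A\cap B,S)=P_\varphi(A,S\cap B^1)+P_\varphi(B,S\cap(A^1\cup J^+)).$$
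In particular,
$$P_\varphi(A\cup B)+P_\varphi(A\cap B)+\int_{J^-}(\varphi+\check\varphi)(x,\mathbf n_A)\,d\mathcal H=P_\varphi(A)+P_\varphi(B).\tag{2.1}$$

We also need a cut-off inequality. Let $U$ be open with finite perimeter, let $\zeta:\Omega\to[0,1]$ be Lipschitz, and let $\lambda\ge0$. The product rule and the coarea formula for $\zeta1_U$ give $t\in(0,1)$ such that the open set $U'=U\cap\{\zeta>t\}$ satisfies
$$P_\varphi(U')+\lambda|U'|\le P_\varphi(U,\{\zeta>0\})+\beta\int_U|\nabla\zeta|\,dx+\lambda|U\cap\{\zeta>0\}|.\tag{2.2}$$

The next lemma is essentially classical in the isotropic case. Note that $\sigma_\varphi(S)<\infty$ implies $|S|=0$.

**Lemma 2.1.**

*(a) $\sigma_\varphi$ is a Borel measure, and $\sigma_\varphi\le C(n,\beta)\mathcal H$.*

*(b) Let $K$ be compact with $\sigma_\varphi(K)<\infty$, let $V\subset\Omega$ be an open neighbourhood of $K$, and let $\varepsilon>0$. There is an open $U\Subset V$ with $K\subset U$, $|U|<\varepsilon$ and $P_\varphi(U)\le\sigma_\varphi(K)+\varepsilon$.*

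*(c) On a $C^1$ graph $\Gamma$ with unit normal $\mathbf n$, we have $\sigma_\varphi\llcorner\Gamma=(\varphi+\check\varphi)(x,\mathbf n)\,\mathcal H\llcorner\Gamma$. If $K\subset\Gamma$, then (b) also holds with $K\subset U^{1/2}$ in place of $K\subset U$.*

*Proof.* (a) By (2.1) and (P1), $P_\varphi$ is countably subadditive. Hence each $\sigma^\lambda_\varphi$ is an outer measure, and so is $\sigma_\varphi$. If $S_1,S_2$ have positive distance, choose $L$-Lipschitz cut-offs $\zeta_i$ with disjoint supports and $\zeta_i=1$ on $S_i$. Then (2.2) gives
$$\sigma_\varphi^\lambda(S_1)+\sigma_\varphi^\lambda(S_2)\le\sigma_\varphi^{\lambda+\beta L}(S_1\cup S_2).$$
So $\sigma_\varphi$ is a metric outer measure. Covering by small balls gives the upper bound.

(b) Take almost optimal sets $U_j\supset K$ for $\lambda=j$. Then $|U_j|\to0$ and $\limsup P_\varphi(U_j)\le\sigma_\varphi(K)$. Apply (2.2) with $\lambda=0$ and a fixed cut-off $\zeta\in C_c^1(V)$ equal to $1$ on $K$.

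(c) Write $\Gamma=\{x_n=g(x')\}$. Let $K\subset\Gamma\cap\Omega$ be compact, with projection $K'$, and put $I=\int_K(\varphi+\check\varphi)(x,\mathbf n)\,d\mathcal H$. Let $O\supset K'$ be a finite union of small open balls, and consider the layers
$$\{x'\in O,\ |x_n-g(x')|<h\},\qquad\{x'\in O,\ 0<x_n-g(x')<h\}.$$
Let $h\to0$ and then shrink $O$ to $K'$. The volumes of both layers tend to $0$, and their $\varphi$-perimeters tend to $I$. The first layer shows $\sigma_\varphi(K)\le I$. The second gives the last assertion, once we know $\sigma_\varphi(K)\ge I$.

To prove this, take $V\Subset\Omega$ and sets $U_j$ from (b) with $\varepsilon=1/j$. Let $D$ be one of the two sides of $\Gamma$. Since $K\subset U_j^1$, (P1) and (P3) give
$$P_\varphi(D,V)\le\liminf P_\varphi(D\cup U_j,V)\le P_\varphi(D,V\setminus K)+\liminf P_\varphi(U_j,D^0).$$
Thus $P_\varphi(D,K)\le\liminf P_\varphi(U_j,D^0)$. Adding over the two sides yields $I\le\sigma_\varphi(K)$. Both measures in (c) are Radon, so they agree on all Borel sets. ∎

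The following one-sided approximation is also known in various forms; compare [CDLP, CT].

**Lemma 2.2.** *If $P_\varphi(A)<\infty$, there are locally Lipschitz $u_j:\Omega\to[0,1]$ with*
$$\|u_j-1_A\|_{L^1}\to0,\qquad\int\varphi(x,\nabla u_j)\,dx\to P_\varphi(A),\qquad u_j\to1_{A^+}\quad\mathcal H\text{-a.e.}$$

*Proof.* The usual approximation by a fixed partition of unity and radial mollifiers [AFP, proof of Theorem 3.9] gives smooth $v_j\ge0$ with $\|v_j-1_A\|_{L^1}\to0$ and $\int|\nabla v_j|\to P(A)$. It also gives $v_j\to\theta$ pointwise on $A^\theta$.

Put $u_j=\min\{2v_j,1\}$ and $w_j=(2v_j-1)_+$. Both converge to $1_A$, and by (P1),
$$\int\varphi(x,\nabla u_j)+\int\varphi(x,\nabla w_j)=2\int\varphi(x,\nabla v_j)\to2P_\varphi(A).$$
Each term on the left has lower limit at least $P_\varphi(A)$, so each converges to $P_\varphi(A)$. The pointwise statement follows from (P2). ∎

## 3. The lower bound

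We first treat sequences that cover a fixed set. The proof uses Gustin's boxing argument [G].

**Lemma 3.1.** *Let $\tau\le\sigma_\varphi$ be a finite measure, and let open sets $U_j$ converge locally to $A$. Let $S\subset A^0$ be a Borel set, each point of which lies in $U_j$ for all large $j$. Then*
$$\liminf P_\varphi(U_j)\ge P_\varphi(A)+\tau(S).$$

*Proof.* We may assume $P_\varphi(U_j)\to L<\infty$, so that $P_\varphi(A)<\infty$. By Egorov's theorem and inner regularity, $\tau(S)$ is the supremum of $\tau(K)$ over compact $K\subset S$ such that $K\subset U_j$ for all large $j$ and
$$\eta(r):=\sup_{x\in K,\ s\le r}\frac{|A\cap B_s(x)|}{|B_s|}\to0\quad\text{as }r\to0.$$
It suffices to prove $L\ge P_\varphi(A)+\sigma_\varphi(K)$ for such $K$.

Take $r$ so small that $\eta(r)<1/4$ and $N_r=\{\operatorname{dist}(\cdot,K)\le6r\}\subset\Omega$. Choose one large $j$ such that $K\subset U_j$, $P_\varphi(U_j)\le L+1$, and $U_j$ fills less than half of $B_r(x)$ for every $x\in K$.

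Since $U_j$ is open, each $x\in K$ has a radius $r_x<r$ for which $U_j$ fills exactly half of $B_{r_x}(x)$. The relative isoperimetric inequality gives $r_x^{n-1}\le CP_\varphi(U_j,B_{r_x}(x))$. By compactness and Vitali's covering lemma, $K$ is covered by finitely many balls $B_{\rho_i}(x_i)$ with
$$x_i\in K,\qquad\rho_i\le3r,\qquad\sum_i\rho_i^{n-1}\le M,$$
where $M$ is independent of $r$.

Keep this cover fixed, and put $\zeta(x)=\max_i\min\{1,(2-|x-x_i|/\rho_i)_+\}$. Then $\zeta=1$ on $K$, $\{\zeta>0\}\subset N_r$, and
$$|\{\zeta>0\}|\le CMr,\qquad\int_A|\nabla\zeta|\le\sum_i\frac{|A\cap B_{2\rho_i}(x_i)|}{\rho_i}\le CM\eta(6r).$$
For all large $j$, (2.2) gives
$$\sigma_\varphi^\lambda(K)\le P_\varphi(U_j,N_r)+\beta\int_{U_j}|\nabla\zeta|+\lambda CMr.$$
Add $P_\varphi(U_j,\Omega\setminus N_r)$ to both sides and let $j\to\infty$. By (P1),
$$\sigma_\varphi^\lambda(K)+P_\varphi(A,\Omega\setminus N_r)\le L+CM(\beta\eta(6r)+\lambda r).$$
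Since $K\subset A^0$, we have $P_\varphi(A,K)=0$. Let $r\to0$ and then $\lambda\to\infty$. ∎

A general sequence may cover different parts of $\tau$ at different times. Convex combinations reduce this situation to Lemma 3.1.

**Proposition 3.2.** *If $\tau_\pm\le\sigma_\pm$ are Radon measures, then $G_\tau$ is lower semicontinuous under local convergence.*

*Proof.* Suppose first that $\tau_+=0$, and write $\tau=\tau_-$. A supremum of lower semicontinuous functionals is lower semicontinuous, so by exhaustion we may assume that $\tau$ is finite.

Let $A_k\to A$ locally, with $P_\varphi(A_k)\to p<\infty$ and $\tau(A_k^0)\to q$. Since $\tau$ vanishes on $\mathcal H$-null sets, Lemma 2.2 gives locally Lipschitz $u_k:\Omega\to[0,1]$ with
$$u_k\to1_A\text{ in }L^1_{\rm loc},\qquad\limsup\int\varphi(x,\nabla u_k)\le p,\qquad\int(1-u_k)\,d\tau\to q.$$
These properties survive if $u_k$ is replaced by a finite convex combination of $u_k,u_{k+1},\dots$. By weak compactness and Mazur's lemma in $L^2(\tau)$, we may therefore assume that $u_k$ converges $\tau$-a.e. Put $f=\liminf u_k$, so that $q=\int(1-f)\,d\tau$.

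For $0<t<1$, apply Lemma 3.1 to the open sets $\{u_k>t\}$ and to $S=A^0\cap\{f>t\}$. The coarea formula and Fatou's lemma give
$$p\ge\int_0^1\liminf_kP_\varphi(\{u_k>t\})\,dt\ge P_\varphi(A)+\int_{A^0}f\,d\tau.$$
Adding $q\ge\int_{A^0}(1-f)\,d\tau$ shows that $P_\varphi(A)+\tau_-(A^0)$ is lower semicontinuous. Passing to complements and to $\check\varphi$ shows the same for $P_\varphi(A)+\tau_+(A^1)$.

We combine the two statements as in [S]. Let $A_k\to A$ locally with $\liminf G_\tau(A_k)<\infty$, so that $P_\varphi(A)<\infty$. By (2.1),
$$G_\tau(A_k)+P_\varphi(A)\ge\big[P_\varphi(A_k\cup A)+\tau_-((A_k\cup A)^0)\big]+\big[P_\varphi(A_k\cap A)+\tau_+((A_k\cap A)^1)\big].$$
The lower limit of the right side is at least $G_\tau(A)+P_\varphi(A)$. ∎

## 4. Recovery sequences and proofs of Theorems 1 and 2

Let $\nu_\pm$ be as in Theorem 1. Put $m=\mu_++\mu_-$ and
$$G_\mu(A,W)=P_\varphi(A,W)+\mu_+(A^1\cap W)+\mu_-(A^0\cap W).$$

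**Proposition 4.1.** *Let $A$ have locally finite perimeter, let $W\Subset\Omega$ be open, and let $\varepsilon>0$. There is a set $E$ of locally finite perimeter with*
$$E\triangle A\Subset W,\qquad|E\triangle A|<\varepsilon,\qquad G_\mu(E,W)\le G_\nu(A,W)+5\varepsilon.$$

*Proof.* Partition $W$ into Borel sets $N,Y,Z$ such that $\mathcal H(N)=0$, $Y$ lies in countably many $C^1$ graphs, and $\mu_\pm^u\llcorner W=\mu_\pm\llcorner Z$.

Put $W_-=A^0\cap W$ and $W_+=A^1\cap W$. By (1.1) there are Borel sets $S_\pm\subset W_\pm$ with
$$\mu_\pm(W_\pm\setminus S_\pm)+\sigma_\pm(S_\pm)+\mu_\mp(S_\pm\cap Z)\le\nu_\pm(W_\pm)+\varepsilon.\tag{4.1}$$
In particular, $\sigma_\pm(S_\pm)<\infty$ and $|S_\pm|=0$.

By inner regularity, choose disjoint compact sets $K_1,\dots,K_l$ whose union $K$ satisfies $m((S_+\cup S_-)\setminus K)<\varepsilon$. We arrange that each $K_i$ lies in one of $S_\pm$ and in one of $N,Y,Z$, and that those in $Y$ lie in a single graph. Choose disjoint open neighbourhoods $V_i\Subset W$ of the $K_i$ whose union $V$ satisfies $|V|+m(V\setminus K)<\varepsilon$.

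We modify $A$ compactly inside each $V_i$ so that, when $K_i\subset S_\pm$,
$$\begin{aligned}P_\varphi(E,V_i)&\le P_\varphi(A,V_i)+\sigma_\pm(K_i)+\varepsilon/l,\\ \mu_+(E^1\cap K_i)+\mu_-(E^0\cap K_i)&=\mu_\mp(K_i\cap Z).\end{aligned}\tag{4.2}$$
By passing to complements, it suffices to treat $K_i\subset S_-$. In $V_i$ we take $E=A\cup U$, with $U\Subset V_i$ and $P_\varphi(U)\le\sigma_\varphi(K_i)+\varepsilon/l$. This gives the first line of (4.2). Since $K_i\subset A^0$, the sets $E$ and $U$ have the same upper and lower densities on $K_i$. We obtain the second line by choosing $U$ as follows.

*Case $K_i\subset Z$.* Take $U\supset K_i$ from Lemma 2.1(b). Then $K_i\subset E^1$.

*Case $K_i\subset Y$.* Take $U$ from Lemma 2.1(c). Then $K_i\subset E^{1/2}$.

*Case $K_i\subset N$.* Here $\sigma_\varphi(K_i)=0$. Let $\varepsilon'=\alpha\varepsilon/(\beta l)$. Using Lemma 2.1(b), choose inductively open sets $V_i\Supset O_1\supset O_2\supset\dots\supset K_i$ and radii $r_j<1/j$ such that
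$$P_\varphi(O_j)\le2^{-j}\varepsilon',\qquad B_{r_j}(x)\subset O_j\ \text{ for }x\in K_i,\qquad|O_{j+1}|<r_j^n/j.$$
Let $U=\bigcup_{j\text{ odd}}(O_j\setminus O_{j+1})$. Then $1_U=\sum_j(-1)^{j+1}1_{O_j}$ in $L^1$, so $P_\varphi(U)\le\varepsilon/l$. For $x\in K_i$, the fraction of $B_{r_j}(x)$ filled by $U$ tends to $1$ along odd $j$ and to $0$ along even $j$. Hence $K_i$ meets neither $E^0$ nor $E^1$.

This proves (4.2). Near each point outside $V$, the sets $E$ and $A$ coincide. The sets $V\setminus K$ and $(S_+\cup S_-)\setminus K$ contribute at most $2\varepsilon$ to the measure terms. Summing (4.2) and using (4.1) gives the claim. ∎

**Proof of Theorem 1.** Put $\kappa=\mu_+^u\wedge\mu_-^u$. Since $\mu_\pm^r\perp\mu_\mp^u$, we have $\kappa=\mu_\pm\wedge\mu_\mp^u$. By (1.1),
$$\kappa\le\nu_\pm\le\kappa+\sigma_\pm.$$
Thus $\nu_\pm=\kappa+\tau_\pm$ with Radon measures $\tau_\pm\le\sigma_\pm$. By (P2), $\kappa(A^0)+\kappa(A^1)=\kappa(\Omega)$ whenever $P_\varphi(A)<\infty$. Hence $G_\nu=G_\tau+\kappa(\Omega)$, which is lower semicontinuous under local convergence by Proposition 3.2. Also $G_\nu\le G_\mu$. So both envelopes are at least $G_\nu$.

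Conversely, let $G_\nu(A)<\infty$. Choose a proper continuous $g:\Omega\to[0,\infty)$ and levels $-1=t_0<t_1<\dots\to\infty$ with $m(\{g=t_i\})=0$. Apply Proposition 4.1 in each $W_i=\{t_{i-1}<g<t_i\}$, with $2^{-i}\varepsilon$ in place of $\varepsilon$. The modifications are disjoint and locally finite. Together they give a set $E$ with $|E\triangle A|<\varepsilon$ and $G_\mu(E)\le G_\nu(A)+5\varepsilon$. So both envelopes equal $G_\nu$.

Condition (1.2) says exactly that $\nu_\pm=\mu_\pm$, so it implies semicontinuity. Conversely, let $\mu_-$ be finite and $G_\nu=G_\mu$. Since $\nu_\pm\le\mu_\pm$, testing with $\emptyset$ gives $\nu_-=\mu_-$. Testing with balls $B\Subset\Omega$ then gives $\nu_+=\mu_+$. ∎

**Proof of Theorem 2.** *Necessity.* Either version of (1.3) follows from the corresponding semicontinuity at $\emptyset$. Next let $W$ be a ball and let $A\in\{\emptyset,W\}$. Proposition 4.1 gives $E\in\mathcal D$ with $|E\triangle A|<\varepsilon$ and
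$$F(E)-F(A)=G_\mu(E,W)-G_\mu(A,W)\le G_\nu(A,W)-G_\mu(A,W)+5\varepsilon.$$
Semicontinuity therefore forces $\nu_\pm(W)=\mu_\pm(W)$ for every ball $W$. This gives (1.2).

*Sufficiency.* Let $A_k\to A$ in $\mathcal D$, and pass to a subsequence realizing $\liminf F(A_k)$. Put $a_k(r)=\mathcal H(A_k^1\cap\partial B_r)$ and $a(r)=\mathcal H(A^1\cap\partial B_r)$. After passing to a further subsequence, almost every $r$ has two properties: $a_k(r)\to a(r)$, and $\partial B_r$ is null for $m$ and for the perimeter measures of $A$ and all $A_k$. For such $r$, (P3) gives
$$F(A_k)\ge F(A_k\cap B_r)+F(A_k\setminus B_r)-2\beta a_k(r).$$
The finite measures $\mu_\pm\llcorner B_r$ satisfy (1.2), so Theorem 1 applies to the first term on the right. If $r$ is large, (1.3) bounds the second term below by $-\varepsilon$ for all large $k$. In the global case we use here that $|A_k\setminus B_r|\to|A\setminus B_r|<\delta$. Therefore
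$$\liminf F(A_k)\ge F(A\cap B_r)-\varepsilon-2\beta a(r).$$
Since $\int_0^\infty a=|A|<\infty$, we can let $r\to\infty$ along such radii with $a(r)\to0$. Then $F(A\cap B_r)\to F(A)$. Finally let $\varepsilon\to0$. ∎

**Deduction of Schmidt's theorem.** Condition (IC) implies $\mu\le\sigma_\varphi$. Indeed, if $\sigma_\varphi(S)<\infty$, take open $U_j\supset S$ with $|U_j|\to0$ and $\limsup P_\varphi(U_j)\le\sigma_\varphi(S)$. Then
$$\mu(S)\le\mu(U_j^+)\le P_\varphi(U_j)+o(1).\tag{4.3}$$
So the hypotheses of [S, Theorem 4.1] imply (1.2), and its part (a) follows from Theorem 1. In parts (b) and (c), the hypotheses also imply the appropriate version of (1.3), and $\mathcal D$ contains all sets of finite volume and perimeter by [S, Lemma 3.3]. These parts follow from Theorem 2.

## 5. Proof of Theorem 3

In this section $\varphi=|\xi|$ and $\Omega=\mathbb R^n$. We begin with a version of the Meyers–Ziemer inequality [MZ] whose constant does not depend on the dimension.

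**Proposition 5.1.** *If $m(B_r(x))\le\omega_{n-1}r^{n-1}$ for all balls, then $m(U)\le P(U)$ for every bounded open set $U$.*

*Proof.* We may assume that $P(U)<\infty$ and, by inner regularity, that $m$ has compact support in $U$. Let $p_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/(2t)}$ and
$$u=p_t*1_U,\qquad v=p_t*|D1_U|,\qquad w=p_t*m.$$
These functions solve the heat equation $\partial_t=\frac12\Delta$. Since $p_t$ is radially decreasing, the layer-cake formula gives
$$w(x,t)\le\int_{\mathbb R^{n-1}\times\{0\}}p_t\,d\mathcal H=(2\pi t)^{-1/2}.$$

By the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson, a set $E$ with $\int_Ep_1=\frac12$ satisfies $\int_{\partial^*E}p_1\,d\mathcal H\ge(2\pi)^{-1/2}$; see [CFMP] for this formulation. After translation and scaling, this gives
$$v\ge(2\pi t)^{-1/2}\ge w\qquad\text{wherever }u=\tfrac12.\tag{5.1}$$

Fix $T$ so large that $u(\cdot,T)<\frac12$ everywhere, and let $Q=\{(x,t):0<t\le T,\ u(x,t)\le\frac12\}$. For small $t$ we have $u>\frac12$ on a fixed neighbourhood of $\operatorname{spt}m$. Hence $w\to0$ uniformly on $Q$ as $t\to0$. Also $w\to0$ as $|x|\to\infty$, uniformly for $t\le T$.

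Suppose that $z=e^{-t}(w-v)$ is positive somewhere on $Q$. By the preceding decay, it attains a positive maximum over $Q$. By (5.1), $u<\frac12$ at the maximum point, so $\partial_tz\ge0$ and $\Delta z\le0$ there. This contradicts $\partial_tz-\frac12\Delta z=-z<0$.

Thus $w(\cdot,T)\le v(\cdot,T)$ on $\mathbb R^n$. Integration gives $m(U)\le P(U)$. ∎

Put $h(t)=\omega_{n-1}(t/2)^{n-1}$. Call a measure $m$ on $\mathbb R^n$ *tame* if $m(T)\le h(\operatorname{diam}T)$ for all compact $T$. Let $c_n'$ be the largest constant such that
$$c_n'\,m(U)\le P(U)\qquad\text{for all tame $m$ and all bounded open }U.$$
Proposition 5.1 gives $c_n'\ge1$. By the isodiametric inequality, $\mathcal H$ restricted to a hyperplane is tame. Testing it with thin cylinders gives $c_n'\le2$.

### Step 1: $\sigma\ge c_n'\mathcal H$

By the Besicovitch–Davies theorem [Ma, Theorem 8.13], the $\mathcal H$-measure of a Borel set is the supremum over its compact subsets of finite measure. So it suffices to consider compact $S$ with $\mathcal H(S)<\infty$.

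Fix $\theta\in(0,1)$. Let $S_j$ be the closed set of $x\in S$ such that $\theta\mathcal H(S\cap T)\le h(\operatorname{diam}T)$ for all open $T\ni x$ of diameter less than $1/j$. The upper convex density of $S$ equals $1$ almost everywhere on $S$ [F, Theorem 2.3]. Hence the $S_j$ cover $\mathcal H$-almost all of $S$.

If $K\subset S_j$ is compact with $\operatorname{diam}K<1/j$, then $\theta\mathcal H\llcorner K$ is tame. Lemma 2.1(b) gives $c_n'\theta\mathcal H(K)\le\sigma(K)$. Finite disjoint unions of such sets exhaust $S$ in $\mathcal H$-measure. Sum over them and let $\theta\to1$.

### Step 2: self-similar examples, and $c_n=c_n'$

Let $c>c_n'$. Choose a tame $m$ and a bounded open $U$ with $P(U)<c\,m(U)$. Restriction and mollification preserve tameness, so we may assume $m=f\mathcal L^n$ with $f\in C_c(U)$. Scaling lengths by a suitable $\lambda$ and masses by $\lambda^{n-1}$, we may also assume $m(U)=1$. Then $P(U)<c$.

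Let $Q_i$ be the cubes of a grid of side $\ell$ with $p_i=m(Q_i)>0$, and let $z_i$ be their centres. Define
$$\psi_i(x)=z_i+r_ix,\qquad r_i=p_i^{1/(n-1)}=O(\ell^{n/(n-1)})=o(\ell).$$
For small $\ell$ we have $r_i<1$ and $Q_i\subset U$, and $\psi_i(\overline U)$ lies in the cube concentric with $Q_i$ of side $\ell/2$.

Let $U_k$ be the union of all sets $\psi_{i_1}\circ\dots\circ\psi_{i_k}(U)$. Then $\overline{U_{k+1}}\subset U_k$, and $K=\bigcap_kU_k$ is compact and self-similar. Since $\sum r_i^{n-1}=1$, we have $P(U_k)\le P(U)$ and $|U_k|\to0$. Hence
$$\sigma(K)\le P(U),\qquad\mathcal H(K)\le h(\operatorname{diam}U)<\infty.$$

Let $\rho$ be the self-similar probability measure on $K$ with weights $p_i$. It has no atoms. We claim that, for small $\ell$,
$$\rho(T)\le(1+2\sqrt{n\ell})^{n-1}h(\operatorname{diam}T)\qquad\text{for all compact }T\subset K.\tag{5.2}$$
Let $t=\operatorname{diam}T>0$. If $T\subset\psi_i(K)$, replacing $T$ by $\psi_i^{-1}(T)$ multiplies both sides by $1/p_i$. So we may assume that $T$ meets two different sets $\psi_i(K)$, and then $t\ge\ell/2$.

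Now $\rho(T)$ is at most the $m$-measure of the union of the cubes meeting $T$. This union has diameter at most $t+2\sqrt n\,\ell$. If $t\ge\sqrt\ell$, tameness gives (5.2). If $\ell/2\le t\le\sqrt\ell$, then for small $\ell$,
$$\rho(T)\le\|f\|_\infty(1+4\sqrt n)^nt^n\le h(t).$$

By (5.2), $\mathcal H(K)\ge(1+2\sqrt{n\ell})^{1-n}$. For small $\ell$ this gives $\sigma(K)\le P(U)<c\,\mathcal H(K)$. Together with Step 1, we obtain $c_n=c_n'$ and the last assertion of the theorem.

### Step 3: $c_2=2$

Let $m$ be tame, with compact support in a bounded open $U\subset\mathbb R^2$ of finite perimeter. Mollify $1_U$ and use the coarea formula and Sard's theorem. This gives a smooth bounded open $U'\supset\operatorname{spt}m$ with $P(U')\le P(U)$. Each component $D$ of $U'$ satisfies
$$2m(D)\le2\operatorname{diam}D\le P(D).$$
Summing gives $2m(U)\le P(U)$. The support restriction is removed by inner regularity.

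### Step 4: $c_{n+1}\le c_n$

Let $T\subset\mathbb R^n\times\mathbb R$ be compact with diameter $2R$. Let $2a(x)$ be the $\mathcal L^1$-measure of its vertical slice $T_x$. If $T_x$ and $T_y$ are nonempty, then
$$(\max T_x-\min T_y)+(\max T_y-\min T_x)\ge2a(x)+2a(y).$$
One of the two differences is at least $a(x)+a(y)$, so
$$|x-y|^2+(a(x)+a(y))^2\le4R^2.\tag{5.3}$$
In particular $a\le R$, and $\{a>z\}$ has diameter at most $2\sqrt{R^2-z^2}$ for $0<z<R$.

For a Radon measure $m$ on $\mathbb R^n$, put $g_m(r)=\sup\{m(S):S\text{ compact},\ \operatorname{diam}S\le2r\}$. The layer-cake formula yields
$$(m\otimes\mathcal L^1)(T)\le2\int_0^Rg_m\big(\sqrt{R^2-z^2}\big)\,dz.\tag{5.4}$$
If $m$ is tame, the right side is at most $\omega_nR^n$. So $m\otimes\mathcal L^1$ is tame in $\mathbb R^{n+1}$. Testing with $U\times(0,L)$ gives $c_{n+1}L\,m(U)\le LP(U)+2|U|$. Let $L\to\infty$.

### Step 5: $c_3<2$

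We use a slightly elliptic cylinder, with more mass where it is farther from its axis. For small $\varepsilon>0$ and $\theta\in[0,2\pi)$, put
$$\gamma(\theta)=((1+\varepsilon)\cos\theta,(1-\varepsilon)\sin\theta),\qquad dp=\frac{1+\varepsilon\cos2\theta}{2\pi}\,d\theta,\qquad s=\sqrt{1+2\varepsilon^2}.$$
Then $|\gamma|^2=1+\varepsilon^2+2\varepsilon\cos2\theta$ and $\int|\gamma|^2dp=s^2$. By Cauchy–Schwarz, the ellipse has length at most $2\pi\sqrt{1+\varepsilon^2}$.

Let $m_0=\pi s\,\gamma_\#p$ and $m=m_0\otimes\mathcal L^1$. We claim that $m$ is tame in $\mathbb R^3$. That is, $m(T)\le\pi R^2$ for every compact $T$ of diameter $2R$.

*Case $R\ge1+3\varepsilon$.* With $a$ as in Step 4, put $b=a(\gamma)+a(-\gamma)$ and $q=R^2-|\gamma|^2\ge0$. By symmetry, $m(T)=\pi s\int b\,dp$.

If the slices over $\gamma(\theta)$ and $-\gamma(\theta)$ are both nonempty, (5.3) gives $b\le2\sqrt q\le(q+s^2)/s$. Otherwise $b\le R$, and the same bound $b\le(q+s^2)/s$ holds, because $s\le1+\varepsilon$ and
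$$q+s^2-Rs=R(R-s)-(|\gamma|^2-s^2)\ge2\varepsilon-2\varepsilon=0.$$
Hence $m(T)\le\pi\int(q+s^2)\,dp=\pi R^2$.

*Case $R\le1+3\varepsilon$.* Consider a compact subset of the unit circle with diameter at most $2r<2$. It contains no antipodal pair, so its length is at most $\pi$. If $r<\sqrt3/2$, its angular diameter is less than $2\pi/3$, so it lies in an arc of length $2\arcsin r\le\pi r$. For all $r<1$, its length is therefore at most $2\pi r/\sqrt3$.

Transferring this to the ellipse gives
$$g_{m_0}(r)\le\frac{s(1+\varepsilon)}{1-\varepsilon}\cdot\frac{\pi r}{\sqrt3}\quad\text{for }r<1-\varepsilon,\qquad g_{m_0}(r)\le\pi s\quad\text{for all }r.$$
The set of $z\in(0,R)$ with $\sqrt{R^2-z^2}\ge1-\varepsilon$ is empty unless $R\ge1-\varepsilon$, and it has length $O(\sqrt\varepsilon)$. So (5.4) gives, uniformly in $R\le 1+3\varepsilon$,
$$m(T)\le\Big(\frac{\pi}{2\sqrt3}+O(\sqrt\varepsilon)\Big)\pi R^2.$$
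Since $\pi<2\sqrt3$, the claim follows for small $\varepsilon$.

Let $D$ be the interior of the ellipse. Test $m$ with $((1+\delta)D)\times(0,L)$, and let $L\to\infty$ and $\delta\to0$. We obtain
$$c_3\le\frac{2\pi\sqrt{1+\varepsilon^2}}{\pi s}=2\sqrt{\frac{1+\varepsilon^2}{1+2\varepsilon^2}}<2.$$
This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

The implication (1)⇒(2) is (4.3). If (2) holds, then $\Phi(A)=P_\varphi(A)-\mu(A^+)$ is lower semicontinuous by Theorem 1. Semicontinuity at $\emptyset$ gives (1).

**(3)⇒(2).** Let $K$ be compact with $\sigma_\varphi(K)<\infty$, and take $U$ from Lemma 2.1(b). Testing (3) with mollifications of $1_U$ and using (P1) gives
$$\mu(K)\le\int_U|H|+P_\varphi(U)\le\int_U|H|+\sigma_\varphi(K)+\varepsilon.$$
Let $\varepsilon\to0$ and use the inner regularity of $\mu$.

**(2)⇒(3).** We adapt the construction of variational mean curvatures of Barozzi, Gonzalez and Tamanini [BGT], which is used in [S] for perimeter measures.

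Let $A,B$ have finite perimeter. We have $(A\cup B)^+=A^+\cup B^+$. By (P2), the set $(A^+\cap B^+)\setminus(A\cap B)^+$ agrees with $J^-$ up to an $\mathcal H$-null set, which is also $\mu$-null. So (2.1) and Lemma 2.1(c) give
$$\Phi(A\cup B)+\Phi(A\cap B)-\Phi(A)-\Phi(B)=\mu(J^-)-\sigma_\varphi(J^-)\le0.\tag{6.1}$$

Fix a positive $g\in L^1(\Omega)$ and put $\rho=g\mathcal L^n$. For measurable $A\subset\Omega$ and $t\ge0$, let
$$M_A(t)=\min\{\Phi(E)+t\rho(E):E\subset A\}.$$
A minimizer $E_{A,t}$ exists by compactness and semicontinuity. The function $M_A$ is concave and Lipschitz, with $M_A'(t)=\rho(E_{A,t})$ for a.e. $t$.

Since $M_A\le0$, we have $\rho(E_{A,t})\le\mu(\Omega)/t$. Thus $E_{A,t}\to\emptyset$ locally as $t\to\infty$, and semicontinuity gives $M_A(t)\to0$. Consequently,
$$-M_A(0)=\int_0^\infty\rho(E_{A,t})\,dt.\tag{6.2}$$

Write $E_s=E_{\Omega,s}$. For $s<t$, compare $E_{A,t}$ with $E_{A,t}\cap E_s$, and compare $E_s$ with $E_{A,t}\cup E_s$. Adding the two inequalities and using (6.1) gives $(t-s)\rho(E_{A,t}\setminus E_s)\le0$. So $E_{A,t}\subset E_s$ up to a null set.

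Define $k(x)=\sup\{s\in\mathbb Q_{>0}:x\in E_s\}$, with $\sup\emptyset=0$. Up to null sets,
$$\{k>t\}\subset E_t\subset\{k\ge t\},\qquad E_{A,t}\subset A\cap\{k\ge t\}.$$
Put $H=kg$. We have $M_\Omega(0)=\Phi(\Omega)=-\mu(\Omega)$ and $M_A(0)\le\Phi(A)$. Hence (6.2) gives
$$\int_\Omega H=\mu(\Omega),\qquad\mu(A^+)-P_\varphi(A)\le\int_AH.$$

The signed measure $\tau=\mu-H\mathcal L^n$ therefore has total mass zero, and $\tau(U)\le P_\varphi(U)$ for all open $U\subset\Omega$. For $\eta\in C_c^\infty(\Omega)$, the layer-cake and coarea formulas give
$$\int\eta\,d\tau=\int_{\inf\eta}^{\sup\eta}\tau(\{\eta>t\})\,dt\le\int\varphi(x,\nabla\eta)\,dx.$$
By Hahn–Banach, the map $\nabla\eta\mapsto\int\eta\,d\tau$ extends to a linear functional on $L^1(\Omega;\mathbb R^n)$ dominated by $Y\mapsto\int\varphi(x,Y)\,dx$. It is represented by some $X\in L^\infty$. The domination gives $X(x)\cdot\xi\le\varphi(x,\xi)$ for a.e. $x$ and all $\xi$, and by construction $\tau=-\operatorname{div}X$. ∎
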